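\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\def\F{\mathcal{F}}
\def\nin{\noindent}
\def\ep{\varepsilon}

\begin{document}

\title{Discrete Time in Coupled Ferromagnets: \\ The Exact Boundary between Relaxation and Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The discrete-time Landau model of a ferromagnet is extended to any number of moments with arbitrary ferromagnetic exchange. Let $c$ be the Landau rate and $k$ a bound on the total exchange rate of a site, both per time step. For $c+k\le1$ I give an explicit Lyapunov function and prove that every magnet relaxes to equilibrium, from a range of initial conditions whose radius is optimal. For $c+k>1$ and any $0<c\le3/4$ there is already a six-site magnet with a robust Lorenz-type attractor. Thus in this range the line $c+k=1$ is the exact threshold of chaos. A single moment needs $c\approx1.302$ and a full period-doubling cascade to become chaotic, whereas coupled moments can be chaotic for arbitrarily small $c$.
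\end{abstract}

\maketitle

A simple relaxation law can become chaotic when time advances in finite steps~\cite{YM}. Faraggi~\cite{F} applied this to the Landau theory of ferromagnetism and proposed that the resulting exotic magnetic states could reveal the nature of time evolution. In reduced units his model is the cubic map $x\mapsto x+c(x-x^3)$, with $c$ proportional to the time step. This map is by now well understood~\cite{RW,Chen,H}. It relaxes for $0<c\le1$, and its period doublings accumulate at $c\approx1.302$. It has only one degree of freedom, however, and Faraggi noted that $c$ might be too small for anything unusual to occur. In this paper I include the exchange interaction between many moments and determine exactly when discrete time can produce oscillation or chaos.

The coupled model is the explicit Euler scheme for the Allen-Cahn equation on a weighted graph. Such schemes retain a gradient structure for small steps~\cite{ES}, and their linear instability creates period-two solutions~\cite{S}. The closest explicit bound that I know is that of Ham and Kim~\cite{HK}, who prove a maximum principle on uniform grids under a condition that reads $2c+k\le1$ in the notation below. Past that line the maximum principle is false. The free energy also fails as a Lyapunov function before relaxation ends: for one moment it can increase as soon as $c>2\sqrt2-2$~\cite{Chen,H}. Other Lyapunov functions that work up to the stability limit have been found for gradient descent on scalar and rank-one factorization~\cite{LM,Moon}. I know of none for coupled double wells, nor of a determination of their threshold of chaos.

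I first introduce the model, treat continuous time, and state the two results for discrete time. Relaxation is then proved by adding to the free energy a penalty for overshooting the equilibrium magnetization. Next a chaotic magnet is constructed just beyond the threshold. I end with the physical interpretation.

Consider $N$ moments $\Phi_i$ below the Curie temperature, with free energy
\beq
\F=\sum_i\Big(-\frac a2|\Phi_i|^2+\frac b4|\Phi_i|^4\Big)+\frac12\sum_{i<j}J_{ij}|\Phi_i-\Phi_j|^2 .
\eeq
Here $a,b>0$, $J_{ij}=J_{ji}\ge0$, and $\sum_jJ_{ij}\le J$ at every site. I call any such finite system a {\it magnet}. The moments may be scalars or vectors with any number of components. In continuous time $\dot\Phi=-M\nabla\F$, with $M$ the mobility. Then $\dot\F=-M|\nabla\F|^2$ and the sublevel sets of $\F$ are compact, so every orbit approaches the set of equilibria.

For discrete time replace $\dot\Phi$ by a forward difference with step $\Delta t$, as in~\cite{F}, and put
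$$x_i=\sqrt{b/a}\;\Phi_i,\qquad c=Ma\Delta t,\qquad K_{ij}=MJ_{ij}\Delta t,\qquad k=MJ\Delta t .$$
With a prime denoting the next time step, the evolution $x'=T(x)$ is
\beq
\label{map}
x_i'=x_i+c(1-|x_i|^2)x_i+\sum_jK_{ij}(x_j-x_i),\qquad \sum_jK_{ij}\le k .
\eeq
I refer to $\sum_jK_{ij}$ as the exchange sum of site $i$. Write the coupling term as $-(Lx)_i$. The matrix $L$ is symmetric and $0\le L\le2k$. Equation~(\ref{map}) says that $x'=x-\nabla F(x)$, where
$$F(x)=\frac12\langle x,Lx\rangle+\frac c4\sum_i(|x_i|^2-1)^2 .$$
The results are the following, with $t_+=\max(t,0)$.

\medskip
\nin{\bf Theorem 1.} {\it Let $c+k\le1$. For every magnet the function
\beq
\label{V}
V(x)=F(x)+\frac12\sum_i(|x_i|^2-1)_+^3
\eeq
satisfies
\beq
\label{decay}
V(x)-V(x')\ge\frac c{10}\sum_i|x_i'-x_i|^4
\eeq
on the forward invariant set $Q=\{\max_i|x_i|^2\le6/5\}$. Every orbit that starts with
\beq
\label{R}
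\max_i|x_i|^2<R^2=1+\frac{2(1-k)}c
\eeq
enters $Q$ and approaches the set of equilibria. For scalar moments it converges to a single equilibrium.}

\medskip
\nin{\bf Theorem 2.} {\it Let $0<c<1$ and $k>\max(1-c,\,c/3)$. There is a magnet of six scalar moments, with all exchange sums less than $k$, and a nonempty open set $\Omega\subset(-1,1)^6$ with $T(\overline\Omega)\subset\Omega$, such that
$$\liminf_{n\to\infty}\frac1n\ln\|DT^n(x)\|>0\quad\mbox{for every }x\in\Omega .$$
The topological entropy on $\overline\Omega$ is positive, and almost no orbit in $\Omega$ converges to a cycle. These properties survive all sufficiently small changes of $c$ and of the bonds.}
\medskip

For $c\le3/4$ we have $1-c\ge c/3$, so the two theorems together cover every value of $k$.

I begin the proof of Theorem 1 by showing that orbits enter $Q$. Put $r=c/(1-k)\le1$ and $g(x)=[1+r(1-|x|^2)]x$. Then $x_i'$ equals $(1-k)g(x_i)$ plus $k$ times a convex combination of the $x_j$. If the bracket in $g$ is nonnegative, then
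$$|g(x)|\le\max_{0\le t\le1}(2t-t^3)=\sqrt{32/27}=:\ell_* .$$
Fix $\ell_0$ with $\ell_*\le\ell_0<R$. If the bracket is negative and $|x|\le\ell_0$, then $|g(x)|\le\gamma|x|$, where $\gamma=[r(\ell_0^2-1)-1]_+<1$. So when $\ell=\max_i|x_i|\le\ell_0$,
$$(\ell'-\ell_*)_+\le[(1-k)\gamma+k]\,(\ell-\ell_*)_+ .$$
The factor is less than one and $\ell_*^2<6/5<3\le R^2$. Hence $Q$ is forward invariant, and every orbit obeying~(\ref{R}) enters it.

The next step reduces~(\ref{decay}) to an inequality at a single site. Write the map as
\beq
\label{convex}
x_i'=cf(x_i)+(1-c)(Px)_i,\qquad f(x)=(2-|x|^2)x,
\eeq
where $P=I-L/(1-c)$, or $P=I$ if $c=1$. Because $k\le1-c$, the matrix $P$ is symmetric and stochastic. At each site abbreviate
$$p=|x_i|^2-1,\qquad q=|x_i'|^2-1,\qquad s=p+q,\qquad D=|x_i'-x_i|^2,$$
so that $2x_i\cdot x_i'=2+s-D$. Expand $F$ exactly about $x$, using $\nabla F(x)=x-x'$ and $L\le2(1-c)$:
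\begin{align}
F(x)-F(x')&=\sum_iD-\frac12\langle x'-x,L(x'-x)\rangle-c\sum_i\Big[\frac{pD}2+\frac{(q-p)^2}4\Big]\nonumber\\
&\ge c\sum_i\Big[\Big(1-\frac p2\Big)D-\frac{(q-p)^2}4\Big].\label{dF}
\end{align}
The penalty $\psi(x)=\frac12(|x|^2-1)_+^3$ is convex. Jensen's inequality and the tangent plane at $x_i'$ give
$$\sum_i\psi(x_i)\ge\sum_i\psi((Px)_i)\ge\sum_i\big[\psi(x_i')+\nabla\psi(x_i')\cdot((Px)_i-x_i')\big].$$
Multiply by $1-c$, and note from~(\ref{convex}) that $(1-c)((Px)_i-x_i')=c(x_i'-f(x_i))$. Adding $c\sum_i[\psi(x_i)-\psi(x_i')]$ to both sides, we find
\beq
\label{dpsi}
\sum_i[\psi(x_i)-\psi(x_i')]\ge c\sum_i\big[\psi(x_i)-\psi(x_i')+\nabla\psi(x_i')\cdot(x_i'-f(x_i))\big].
\eeq
Now $\nabla\psi(x_i')=3q_+^2x_i'$ and $2x_i'\cdot(x_i'-f(x_i))=(1+p)s+(1-p)D$. The sum of~(\ref{dF}) and~(\ref{dpsi}) is therefore $V(x)-V(x')\ge c\sum_i\Theta$, with
\beq
\label{Theta}
\Theta=\Big(1-\frac p2\Big)D-\frac{(q-p)^2}4+\frac{p_+^3-q_+^3}2+\frac32q_+^2\big[(1+p)s+(1-p)D\big].
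\eeq
Neither the magnet nor $c$ appears in this formula. It remains to show that $\Theta\ge D^2/10$ when $p,q\le1/5$.

Suppose first that $x_i$ and $x_i'$ point in the same direction. Then
\beq
\label{par}
(q-p)^2=D(|x_i|+|x_i'|)^2=D(4+2s-D).
\eeq
Put $m=p+q/2$. By~(\ref{par}) the first two terms of~(\ref{Theta}) equal $D^2/4-mD$. In the term $mD$ substitute $D=(q-p)^2/4+D^2/4-sD/2$, which is~(\ref{par}) again. This gives
\beq
\label{Theta2}
\Theta=\frac{1-m}4D^2+\frac{msD}2+C+\frac32q_+^2\big[ps+(1-p)D\big],
\eeq
where
$$8C=-(2p+q)(q-p)^2+4p_+^3-4q_+^3+12q_+^2s .$$
The last bracket in~(\ref{Theta2}) is nonnegative. Indeed $8ps+(q-p)^2=(3p+q)^2\ge0$, while~(\ref{par}) and $(|x_i|+|x_i'|)^2\le24/5$ give $(1-p)D\ge(q-p)^2/6$. Multiplying out the remaining cubic, one finds
$$
8C=\begin{cases}
-(2p+q)(q-p)^2, & p\le0,\ q\le0,\\
2p^3+3p^2q+12pq^2+7q^3, & p\ge0,\ q\ge0,\\
s^2(2p-q), & p>0>q,\\
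s^2(7q-2p), & p<0<q .
\end{cases}
$$
In the first two cases $C\ge0$ and $ms\ge0$. In the last two $C\ge|m|s^2/4$, so that $C+msD/2\ge-|m|D^2/4$. Since $m\le3/10$, in every case
$$\Theta\ge\frac{1-m-|m|}4D^2\ge\frac{D^2}{10}.$$

For general directions let $D_0=(|x_i|-|x_i'|)^2\le D$. At fixed $p$ and $q$, expression~(\ref{Theta}) is affine in $D$ with slope at least $9/10$. Also $D+D_0\le2|x_i|^2+2|x_i'|^2\le24/5$. Hence
$$\Theta\ge\frac{D_0^2}{10}+\frac9{10}(D-D_0)\ge\frac{D^2}{10},$$
and~(\ref{decay}) is proved.

Since $V\ge0$, the increments $x'-x=-\nabla F(x)$ tend to zero. The limit set of the orbit is therefore a connected set of equilibria. For scalar moments the equilibrium equations express each $x_i^3$ as a linear function of $x$. Modulo these equations every polynomial is a combination of the $3^N$ monomials with all exponents at most two. There are thus at most $3^N$ equilibria, and the limit set is one point. This completes the proof of Theorem 1.

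The estimate is uniform in the size of the magnet. If initially all $|x_i|\le1$, then $V\le(k+c/4)N\le N$, and so
\beq
\sum_{n\ge0}\frac1N\sum_i|x_i(n+1)-x_i(n)|^4\le\frac{10}c .
\eeq

Both conditions of Theorem 1 are sharp on ordinary crystals. Take a bipartite lattice with all exchange sums equal to $k$, such as a periodic chain, square or cubic lattice with even sides. Let $e_i=\pm1$ label the sublattices. Substitution shows that $x_i(n)=(-1)^ne_iR$ solves~(\ref{map}), so the radius $R$ cannot be increased. For $0<c+k-1<4c/3$ there is also the solution
\beq
\label{stag}
x_i(n)=u+(-1)^ne_iv,\qquad v^2=\frac{c+k-1}{4c},\qquad u^2=1-3v^2 .
\eeq
This is a staggered oscillation of the familiar kind~\cite{S}, and it branches from the uniform state exactly at $c+k=1$.

I now turn to Theorem 2. The idea is to let a soft domain wall interact with a staggered oscillation in each of the two domains that it separates. The dynamics will be reduced to the Shimizu-Morioka equations~\cite{SM},
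\beq
\label{SM}
\dot X=Y,\qquad \dot Y=X-\lambda Y-XZ,\qquad \dot Z=-\alpha Z+X^2 .
\eeq
The method of obtaining these equations by rescaling near a triple degeneracy is due to Shil'nikov, Shil'nikov and Turaev~\cite{SST}. The task here is to find such a degeneracy in~(\ref{map}), with the correct signs, with ferromagnetic bonds, and arbitrarily near the threshold.

I use the computer-assisted theorem of Capi\'nski, Turaev and Zgliczy\'nski~\cite{CTZ} that~(\ref{SM}) has a Lorenz attractor for an open set of positive $(\alpha,\lambda)$. Fix one such pair and let $\varphi^t$ be the flow. The only property of a Lorenz attractor that is needed is pseudohyperbolicity~\cite{TS}, in the following form. There is a compact region $\mathcal D$ that $\varphi^t$ maps into its interior for all large $t$. Over the maximal invariant set in $\mathcal D$ the tangent space splits, continuously and invariantly, into a line and a plane $E$. Vectors in the line contract exponentially, both absolutely and relative to vectors in $E$, and area in $E$ grows exponentially.

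The magnet is a triangular prism. Write the moments on its two triangles as
$$(w_1,\ u_1+v_1,\ u_1-v_1)\qquad\mbox{and}\qquad -(w_2,\ u_2+v_2,\ u_2-v_2),$$
and call the first site of each triangle its apex. In each triangle the two bonds at the apex have strength $\eta$, and the third has strength $\kappa_0$. The apexes are joined by a bond $\kappa$. The other two pairs of corresponding sites are joined by bonds $\nu$. With $\bar\jmath=3-j$, equation~(\ref{map}) becomes
\begin{align}
w_j'&=w_j+c(w_j-w_j^3)-\kappa(w_1+w_2)+2\eta(u_j-w_j),\nonumber\\
u_j'&=u_j+cu_j(1-u_j^2-3v_j^2)+\eta(w_j-u_j)-\nu(u_1+u_2),\label{prism}\\
-v_j'&=v_j\big[2\kappa_0+\eta+\nu-1-c+c(3u_j^2+v_j^2)\big]+\nu v_{\bar\jmath}.\nonumber
\end{align}
This map commutes with the interchange $\sigma_1$ of the indices $1,2$, and with the reflection $\sigma_2:(v_1,v_2)\mapsto-(v_1,v_2)$. It is enough to study $\tilde T=\sigma_2T$, which is~(\ref{prism}) without the minus sign on the left of the last line.

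First I locate the degenerate point. Set $\nu=0$, $v_j=0$, $u_j=u$, $w_j=w$, write $d=c(3u^2-1)+\eta$, and impose
\beq
\label{deg}
\begin{aligned}
cu(1-u^2)&=\eta(u-w),&\qquad c(1-3w^2)&=2\eta-2\eta^2/d,\\
2\kappa w&=c(w-w^3)+2\eta(u-w),& 2\kappa_0&=2+c-3cu^2-\eta .
\end{aligned}
\eeq
At $\eta=0$ a solution is $u=1$, $w=1/\sqrt3$, $\kappa=c/3$, $\kappa_0=1-c$. The implicit function theorem, applied to the first line, continues it to small $\eta>0$, with $0<w<u<1$. The two equations on the left say that this state is a fixed point. As $\eta\to0$ the exchange sums $\kappa+2\eta$ and $\kappa_0+\eta$ tend to $c/3$ and $1-c$. They are therefore less than $k$ for small $\eta$.

By the last equation in~(\ref{deg}), the linearization of $\tilde T$ is the identity on $(v_1,v_2)$. On the part of $(w_j,u_j)$ that is odd under $\sigma_1$ it is
$$\begin{pmatrix}1-2\eta^2/d&2\eta\\ \eta&1-d\end{pmatrix}.$$
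This matrix has the eigenvalue $1$, with right eigenvector $(1,\eta/d)$ and left eigenvector $(1,2\eta/d)$. Let $\xi$ be the coordinate along this right eigenvector. It measures the displacement of the wall. The other three multipliers of $\tilde T$ tend to $1-2c$, $1-2c$ and $1-2c/3$ as $\eta\to0$, so they lie inside the unit circle.

For nearby values of $(\kappa,\kappa_0,\nu)$ there is consequently an attracting three-dimensional center manifold. It can be chosen to respect both symmetries, and to be smooth to any prescribed finite order in the variables and parameters~\cite{CM}. As coordinates on it take $\xi$, $A=(v_1+v_2)/2$ and $B=(v_1-v_2)/2$. The symmetry $\sigma_1$ reverses $(\xi,B)$, and $\sigma_2$ reverses $(A,B)$. The linear part at the origin is therefore diagonal. Call its entries $1+\mu_1$, $1+\mu_2$, $1+\mu_3$, in the order $\xi,A,B$.

The $\mu_j$ can serve as independent parameters. From~(\ref{prism}), $\mu_2-\mu_3=2\nu$ and $\partial\mu_2/\partial\kappa_0=2$, while $\mu_1$ does not depend on $\kappa_0$. At $\eta=\nu=0$ the symmetric fixed point has $w^2=1-2\kappa/c$, and so $\mu_1=6\kappa-2c$. Thus $\partial\mu_1/\partial\kappa\ne0$ for small $\eta$, and the change of parameters is locally invertible.

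With $\zeta=|\xi|+|B|$, the symmetries force the reduced map to have the form
\beq
\label{nf}
\begin{aligned}
\binom{\xi'}{B'}&=[I+H(A)]\binom\xi B+O(\zeta^3),\\
A'&=A+h(A)+\beta_2\xi B+O\big((|A|+|\mu|)\zeta^2+\zeta^4\big),
\end{aligned}
\eeq
where
\begin{align*}
H(A)&=\begin{pmatrix}\mu_1&-\beta_1A\\ \beta_2A&\mu_3\end{pmatrix}+O(A^2+|\mu A|),\\
h(A)&=A\big[\mu_2-\beta_3A^2+O(|\mu|A^2+A^4)\big].
\end{align*}
The quadratic coefficients come from projecting the quadratic terms of~(\ref{prism}) onto the center directions. Inserting $u_{1,2}=u\pm\eta\xi/d$ in the $v$ equations gives the same coefficient $\beta_2$ in both places where it appears. The $\sigma_1$-odd part of the $u$ equations contains the term $-6cuAB$, which is projected with the left eigenvector. The result is
$$\beta_2=\frac{6cu\eta}d>0,\qquad \beta_1=\frac{2\beta_2}{1+2\eta^2/d^2}>0 .$$
The coefficient $\beta_3$ is continuous in $\eta$. At $\eta=0$ and $\xi=B=0$ the center manifold has $u_j=1-\frac32A^2+O(A^4)$, which gives $A'=A-8cA^3+O(A^5)$. So $\beta_3>0$ for small $\eta$. From now on $\eta>0$ is fixed, small enough for all of the above.

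Let $\ep>0$ be a new small parameter, and define
$$\chi=\sqrt{\frac{\beta_2}{\beta_1}},\qquad \tau=\frac{2\beta_3\ep^2}\alpha,\qquad \theta=\frac{\tau^2}{2\beta_1\beta_2\ep},\qquad \rho=\sqrt{\frac{\tau\theta}{\beta_2\chi}} .$$
The orders of $\tau,\theta,\rho$ are $\ep^2,\ep^3,\ep^{5/2}$. Writing $H^0=H(\ep)$, I choose $\mu$ so that
\beq
\label{tune}
h(\ep)=0,\qquad \operatorname{tr}H^0=-\lambda\tau,\qquad \det H^0=-\tau^2 .
\eeq
To see that this is possible, put $\mu=\ep\hat\mu$ and divide the three equations by $\ep^2,\ep,\ep^2$. At $\ep=0$ they read $\hat\mu_2=0$, $\hat\mu_1+\hat\mu_3=0$ and $\hat\mu_1\hat\mu_3+\beta_1\beta_2=0$. The solution $\hat\mu_1=-\hat\mu_3=\sqrt{\beta_1\beta_2}$ is nondegenerate and continues to small $\ep$. It has $2\nu=\sqrt{\beta_1\beta_2}\,\ep+O(\ep^2)>0$. So all bonds are ferromagnetic, and the exchange sums stay below $k$.

Replace $B$ by $\omega=H^0_{11}\xi+H^0_{12}B$, and rescale:
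$$\xi=\rho X,\qquad \omega=\rho\tau Y,\qquad A=\ep+\theta Z .$$
The estimates that follow hold on bounded sets of $(X,Y,Z)$. They hold also for first derivatives in these variables, since the errors are Taylor remainders of smooth functions. We have $H^0_{11}=\sqrt{\beta_1\beta_2}\,\ep+O(\ep^2)$ and $H^0_{12}=-\beta_1\ep+O(\ep^2)$, and therefore
$$B=\rho\,[\chi X+O(\ep)],\qquad H(A)-H^0=\theta Z\begin{pmatrix}0&-\beta_1\\ \beta_2&0\end{pmatrix}+O(\ep\theta).$$
By~(\ref{tune}), $h(A)=-\alpha\tau\theta Z+O(\ep^3\theta)$, and the Cayley-Hamilton theorem gives $(H^0)^2=-\lambda\tau H^0+\tau^2I$. Substitution in~(\ref{nf}) now yields
\begin{align*}
\xi'-\xi&=\omega+O(\theta\rho),\\
\omega'-\omega&=\tau^2\xi-\lambda\tau\omega-2\beta_1\beta_2\,\ep\theta\rho\,XZ+O(\ep^2\theta\rho),\\
A'-A&=-\alpha\tau\theta Z+\beta_2\chi\rho^2X^2+O(\ep^6).
\end{align*}
In the rescaled variables this is
\beq
\label{euler}
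(X,Y,Z)'=(X,Y,Z)+\tau\big[(Y,\ X-\lambda Y-XZ,\ -\alpha Z+X^2)+O(\ep)\big].
\eeq
This is an Euler step for~(\ref{SM}) with a $C^1$-small error. Gronwall's inequality, applied to the orbit and to its derivative, shows that for fixed $t$ the iterate of order $n_0=\lfloor t/\tau\rfloor$ converges in $C^1$ to $\varphi^t$ as $\ep\to0$.

It remains to carry the expansion of area over to the magnet, which is done by the usual cone argument~\cite{TS}. Extend $E$ continuously to a neighborhood of the invariant set, and call a tangent plane {\it admissible} if it lies within a fixed small angle of $E$. Choose $t$ large, and then shrink $\mathcal D$ by replacing it with a late image under the flow. On $\mathcal D$ the map $\varphi^t$ then sends admissible planes strictly inside the admissible family and multiplies their area by more than $4$. It also maps $\mathcal D$ into its interior. These conditions are open in $C^1$, so for small $\ep$ they hold for $n_0$ steps of~(\ref{euler}).

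Let $z\in\mathbb R^3$ be coordinates transverse to the center manifold, which is given by $z=0$. In a suitable norm $|z'|\le\vartheta|z|$, with $\vartheta<1$ independent of $\ep$. At $z=0$ the derivative of $\tilde T^{n_0}$ is block triangular. Its tangential block has a uniformly bounded inverse, and its transverse block has norm at most $\vartheta^{n_0}\to0$. Fix a small $\ep$, and consider planes in $\mathbb R^6$ that are graphs of slope at most $\delta$ over admissible planes. For small $\delta$, this family is mapped strictly into itself with an area factor greater than $3$. By continuity the same holds, with a factor greater than $2$, on $\mathcal D\times\{|z|\le z_0\}$ for small $z_0$. This region is mapped into its interior by $\tilde T^{n_0}$.

The region and its first $n_0-1$ images have a compact union that is forward invariant under $\tilde T$. Thicken these images to small open neighborhoods, working backward from the last, so that the closure of each is mapped into the next and the last into the interior of the region. Let $\Omega$ be the union of that interior, these neighborhoods, and their reflections under $\sigma_2$. Then $T(\overline\Omega)\subset\Omega$. The set $\Omega$ is close to the degenerate point and so lies in $(-1,1)^6$. The images are close to the center manifold, where the tangential derivative is invertible. Thus, for small enough $z_0$ and neighborhoods, every point of $\Omega$ has a tangent plane that is carried into the invariant family within a bounded number of steps. From then on its area at least doubles every $n_0$ steps, so
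$$\liminf_{n\to\infty}\frac1n\ln\|DT^n(x)\|\ge\frac{\ln2}{2n_0}>0 .$$

The images of a small disc tangent to the invariant family have exponentially growing area. For a $C^\infty$ map the growth rate of area is a lower bound for the topological entropy~\cite{Y}, which is therefore positive on $\overline\Omega$.

Next, the leading term of the $i$th component of $T^n$ is a nonzero multiple of $x_i^{3^n}$. The counting argument used above for equilibria shows that there are finitely many cycles of each period. Each cycle in $\overline\Omega$ has an expanding multiplier, so its local center-stable manifold has measure zero. The Jacobian of $T$ is a nonzero polynomial, so preimages of null sets are null. Hence almost no orbit in $\Omega$ converges to a cycle. Finally, the trapping and cone conditions are strict inequalities on compact sets, and they persist under small changes of $c$ and $K_{ij}$, symmetric or not. This completes the proof of Theorem 2.

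In the original units the two theorems identify a critical time step,
\beq
\Delta t_c=\frac1{M(a+J)} .
\eeq
{\bf For $\Delta t\le\Delta t_c$ every magnet relaxes from every state obeying~(\ref{R}). If $J>a/3$, then for every $\Delta t$ between $\Delta t_c$ and $1/(Ma)$ some magnet is robustly chaotic.} Throughout this interval the single moment of~\cite{F} still comes to rest.

This changes the conditions under which exotic states could be expected. In the one-moment model they require a large $a\propto T_c-T$, and the bound $T\ge0$ may exclude them. With exchange the relevant quantity is $a+J$. Even as $a\to0$, on approaching the Curie point, chaos is possible once $MJ\Delta t>1$.

The signature is also different. An instrument that averages over many time steps cannot resolve a rapid alternation such as~(\ref{stag}). On the center manifold of the prism, however, the total magnetization is
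$$\sum_ix_i=(w_1-w_2)+2(u_1-u_2)=2\Big(1+\frac{2\eta}d\Big)\rho\,[X+O(\ep)] .$$
It is small, but it follows the Lorenz variable $X$, whose time scale $\Delta t/\tau$ can be made arbitrarily long. It therefore survives averaging over any prescribed number of steps.

Two limits of the result should be noted. Theorem 2 concerns an open set of suitably chosen magnets, and does not say that a perfect crystal is chaotic just above $\Delta t_c$. For $3/4<c<1$ the line $c+k=1$ is still the exact threshold of oscillation, by~(\ref{stag}), but the threshold of chaos is located here only between $k=1-c$ and $k=c/3$.

To summarize, the comparison between continuous and discrete time has been carried from one Landau moment to arbitrary ferromagnets. A single Lyapunov function shows that all of them relax up to the sharp limit $c+k=1$. For $c\le3/4$, six moments suffice for a robust chaotic attractor immediately beyond that limit, so that over the class of all magnets the thresholds of oscillation and of chaos coincide.

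\end{document}
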